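# Complete long-time expansions and infinite-time blow-up for the Wadati–Konno–Ichikawa equation with Schwartz initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the solution of the Wadati–Konno–Ichikawa equation to all orders as $t\to\infty$, for arbitrary Schwartz initial data. The expansions are uniform in every closed sector that avoids the rays of spectral singularities, and they hold through $x=0$ and through solitons of any multiplicity. Away from solitons the remainders are sharp, and the first one has size $t^{-3/2}\ln^2t$. Every Schwartz function is the asymptotic profile of exactly one solution. We use the full expansion to show that, for simple eigenvalues with distinct velocities and no spectral singularities, a global solution is either bounded or exceeds every power of $t$ along a sequence of times. We also construct a global solution that grows exponentially.

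## 1. Introduction

The cubic nonlinear Schrödinger (NLS) equation describes pulses in a Kerr medium. At high intensity the response of the medium saturates, and most models of this effect are not integrable. An exception is the Wadati–Konno–Ichikawa (WKI) equation [1, 2], which we study with Schwartz data:

$$iq_t+\Big(\frac{q}{\sqrt{1+|q|^2}}\Big)_{xx}=0,\qquad q(x,0)=q_0(x)\in\mathcal S(\mathbb R).\tag{1.1}$$

In the arclength variable it is gauge equivalent to the focusing NLS equation [3, 4, 5]. Small data give global solutions [6]. A soliton with eigenvalue $\lambda_1$ is smooth if $\operatorname{Im}\lambda_1<|\operatorname{Re}\lambda_1|$, and it has an infinite peak in the case of equality [2, 6]. Finite-time blow-up of a two-soliton was studied in [7].

Long-time analysis of integrable equations goes back to Zakharov and Manakov [8] and to the formal series of Segur and Ablowitz [9]. It was made rigorous by Deift and Zhou [10], who also obtained all orders for the defocusing NLS equation [11]. Higher-order NLS results appear in [12, 13, 14]. Borghese, Jenkins and McLaughlin [15] treated the focusing case at leading order, and they remarked that their result should persist in cones free of spectral singularities.

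For (1.1), Wu and Tian [16] gave a leading term with error $O(t^{-1}\ln t)$. Their Riemann–Hilbert (RH) problem has no poles, and their local analysis uses a disc that shrinks to a point as $x/t\to0$. Li, Tian and Yang [17] allowed weighted Sobolev data with finitely many simple eigenvalues and no spectral singularities, with error $O(t^{-3/4})$ in cones. Nonzero backgrounds are treated in [18, 19], and the related Heisenberg equation in [20]. These works on the WKI equation stop at the radiation term of order $t^{-1/2}$.

The present work goes further in three ways.

1. **All orders, for all Schwartz data.** Between solitons we expand $q$ in the physical variable, with an explicit recursion and sharp remainders (Theorem 5.1). A second expansion passes uniformly through the solitons (Theorem 5.3). Only the rays of spectral singularities are excluded.
2. **Completeness.** We characterize the solutions that decay like $t^{-1/2}$ and show that they are parametrized by their Schwartz profiles (Corollary 5.2).
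3. **Growth at the threshold.** A simple eigenvalue with $\operatorname{Im}\lambda_1=|\operatorname{Re}\lambda_1|$ and an isolated velocity forces finite-time blow-up or superpolynomial growth. Exponential growth does occur (Theorem 5.4).

Instead of building higher-order parametrices, we construct an exact model solution from $t=\infty$, in the spirit of [21, 12]. We compare it with the given solution by a $\bar\partial$ argument of the type introduced in [22, 23], and insert the solitons by dressing [24]. The only long-time result that we quote is the solitonless case of [15].

Section 2 contains the spectral analysis. Section 3 localizes the RH problem, and Section 4 reduces it to the model. The theorems are proved in Section 5 and discussed in Section 6. Throughout, $L=\ln t$, and $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

## 2. Spectral analysis

Let $q$ be a Schwartz solution of (1.1). Put $\Phi=\sqrt{1+|q|^2}$ and

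$$y=x-\int_x^\infty(\Phi-1)\,dx',\qquad m=\frac q\Phi,\qquad n=\frac1\Phi,\qquad S=\begin{pmatrix}n&im\\-i\bar m&-n\end{pmatrix}.\tag{2.1}$$

The WKI spectral problem $\Psi_x=-i\lambda\Phi S\Psi$ becomes $\Psi_y=-i\lambda S\Psi$. Since $\Phi_t=-\partial_x\operatorname{Im}(\bar mm_x)$, the chain rule gives, in the variables $(y,t)$,

$$S_t=i(SS_y)_y,\quad\text{that is,}\quad m_t=i(nm_{yy}-mn_{yy}),\quad n_t=\operatorname{Im}(\bar mm_{yy}),\tag{2.2}$$

$$x=X(y,t):=y+\int_y^\infty(1-n)\,dy',\qquad q(X(y,t),t)=\frac mn.\tag{2.3}$$

Conversely, a solution of (2.2) with $S^2=\mathbb I$, $S-\sigma_3\in\mathcal S$ and $n>0$ gives a solution of (1.1).

### 2.1. For $\lambda\to\infty$

For any smooth $S$ of the form (2.1) with $S^2=\mathbb I$, $S-\sigma_3\in\mathcal S$ and $n>0$, define

$$g=e^{i\beta\sigma_3}\frac{\mathbb I+\sigma_3S}{\sqrt{2(1+n)}},\qquad \beta=\int_y^\infty\frac{\operatorname{Im}(\bar mm_y)}{2(1+n)}\,dy',\qquad \psi=\frac i2e^{2i\beta}(1+n)\Big(\frac m{1+n}\Big)_y.\tag{2.4}$$

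Then $g\in SU(2)$, $S=g^{-1}\sigma_3g$ and $g_y=Ug$, where $U=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}$. The matrix $V=g_tg^{-1}$ satisfies

$$[\sigma_3,V]-2iU_y=g\big(S_t-i(SS_y)_y\big)g^{-1},\qquad U_t-V_y+[U,V]=0.\tag{2.5}$$

Suppose that (2.2) holds. The first identity and the diagonal part of the second give $V=i\sigma_3(U_y-U^2)$. The off-diagonal part of the second is then

$$i\psi_t+\psi_{yy}+2|\psi|^2\psi=0,\tag{2.6}$$

which has the Lax pair

$$F_y=(-i\lambda\sigma_3+U)F,\qquad F_t=(-2i\lambda^2\sigma_3+2\lambda U+V)F.\tag{2.7}$$

Equation (2.6) is globally well posed in $\mathcal S$, and its conservation laws bound all $H^s$ norms of $\psi$.

Put $\theta=\lambda y+2\lambda^2t$. Let $\mu_\pm e^{-i\theta\sigma_3}$ solve (2.7) with $\mu_\pm\to\mathbb I$ as $y\to\pm\infty$. We recall the standard facts [25].

The columns $\mu_{-,1},\mu_{+,2}$ and the function $a=\det(\mu_{-,1},\mu_{+,2})$ are analytic in $\mathbb C^+$ and smooth up to $\mathbb R$. They tend to $e_1,e_2,1$ at infinity and are bounded by $1$. On $\mathbb R$ we have $\mu_\pm\in SU(2)$ and

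$$\mu_{-,1}=a\mu_{+,1}+be^{2i\theta}\mu_{+,2},\qquad \mu_{+,2}=a\mu_{-,2}+\bar be^{-2i\theta}\mu_{-,1},\qquad |a|^2+|b|^2=1.\tag{2.8}$$

Here $a$ and $b\in\mathcal S$ do not depend on $(y,t)$. Set

$$r=\frac ba,\qquad \nu=\frac1{2\pi}\ln(1+|r|^2).$$

The zeros of $a$ in $\mathbb C^+$ are the eigenvalues, and its real zeros are the spectral singularities. At an eigenvalue $\lambda_j$ of order $d_j$ there is a polynomial $c_j$, independent of $(y,t)$, with $c_j(\lambda_j)\neq0$ and

$$\mu_{-,1}-c_je^{2i\theta}\mu_{+,2}=O\big((\lambda-\lambda_j)^{d_j}\big).\tag{2.9}$$

The canonical factorization of bounded analytic functions [26] gives

$$a(\lambda)=\prod_j\Big(\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\Big)^{d_j}\exp\Big(i\int_{\mathbb R}\frac{d\tau(s)}{s-\lambda}\Big),\qquad\sum_jd_j\operatorname{Im}\lambda_j<\infty.\tag{2.10}$$

The finite measure $\tau$ is $\nu\,ds$ plus a singular measure carried by the real zeros. The real parts of all zeros of $a$ in $\overline{\mathbb C^+}$ form a compact set $\Lambda$ of measure zero.

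### 2.2. For $\lambda\to0$

At $\lambda=0$ we have $\mu_+=g$ and $(\mu_+^{-1}\partial_\lambda\mu_+)_y=-i(S-\sigma_3)$. Hence

$$g=\mu_+|_{\lambda=0},\qquad S=g^{-1}\sigma_3g,\qquad X=y+i(\mu_+^{-1}\partial_\lambda\mu_+)_{11}|_{\lambda=0}.\tag{2.11}$$

The condition $S\to\sigma_3$ as $y\to-\infty$ is equivalent to $b(0)=0$. Thus $r(0)=0$ and $|a(0)|=1$ for our data.

Formula (2.11) continues $(X,S)$ to all times. All derivatives of $S$ are bounded. So is $X-y$, because $\int(1-n)\,dy$ is conserved.

The solution of (1.1) exists up to the first time $T^*$ at which $n$ vanishes, and $\|q(t)\|_\infty\to\infty$ as $t\uparrow T^*$ if $T^*<\infty$. The expansions below hold for the continued solution, so they do not require $T^*=\infty$.

## 3. The Riemann–Hilbert problem

Define

$$M=(\mu_{-,1}/a,\ \mu_{+,2})\quad\text{in }\mathbb C^+,\qquad M(\bar\lambda)=\sigma_2\overline{M(\lambda)}\sigma_2.\tag{3.1}$$

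Then $M\to\mathbb I$ at infinity, and on $\mathbb R$

$$M_+=M_-\begin{pmatrix}1+|r|^2&\bar re^{-2i\theta}\\re^{2i\theta}&1\end{pmatrix}.$$

The stationary point of $\theta$ is $k=-y/(4t)$. This problem is singular at every zero of $a$, and there may be infinitely many zeros. We therefore isolate the data that are visible in one sector.

Fix a closed interval $\mathcal I\subset\mathbb R$, possibly unbounded, on which $a\ne0$. Choose an open interval $\mathcal J\supset\mathcal I$ with $\Lambda\cap\overline{\mathcal J}\subset\mathcal I$. Finitely many eigenvalues have real part in $\mathcal I$. We call them *central*, and denote by $B$ the product of their factors in (2.10).

Take a smooth $0\le\chi\le1$ that equals $1$ on $\mathcal J$ and near infinity, and vanishes near the real zeros of $a$. Put

$$\nu^0=\frac1{2\pi}\ln(1+\chi^2|r|^2),\qquad a^0(\lambda)=\exp\Big(i\int_{\mathbb R}\frac{\nu^0(s)\,ds}{s-\lambda}\Big).\tag{3.2}$$

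The measure $\tau-\nu^0ds$ vanishes on $\mathcal J$. Splitting it and the remaining eigenvalues into the parts to the left and right of $\mathcal J$, we obtain

$$a=a^0Bf_<f_>.\tag{3.3}$$

The factor $f_<$ is analytic and nonzero for $\operatorname{Re}\lambda>\inf\mathcal J$, and is unimodular at real points there. It tends to $1$ at infinity in every smaller closed half-plane. The same holds for $f_>$ when $\operatorname{Re}\lambda<\sup\mathcal J$. By (3.3), both factors are smooth on $\mathbb R$ near $0$ and unimodular at $0$.

Let $\mathcal I'\subset\mathcal J$ be a closed interval whose interior contains $\mathcal I$. Choose $r^0\in\mathcal S$ with

$$|r^0|=\chi|r|\quad\text{on }\mathbb R,\qquad r^0=rBf_<^2\quad\text{on }\mathcal I'.\tag{3.4}$$

Then $r^0(0)=0$. Finally, put

$$H=\operatorname{diag}(Bf_<,\,1/f_<),\qquad \mathbf c=\big(1,\,-c_jBf_<^2a^{-1}e^{2i\theta}\big)^T\ \text{ near each central }\lambda_j.\tag{3.5}$$

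We have $\det(MH)=B$, and $MH\mathbf c/B$ is analytic at the central eigenvalues by (2.9). If $a$ has no real zeros, one may take $\mathcal I=\mathbb R$, $\chi=f_<=f_>=1$ and $r^0=rB$.

The next lemma is the classical dressing construction [24].

**Lemma 3.1.** *Let $v$ be a nonvanishing analytic vector near the central eigenvalues.*

*(i) Suppose that $Y_1,Y_2$ are analytic there, that $\det Y_i/B$ is analytic and nonzero, and that $Y_iv/B$ is analytic. Then $Y_1Y_2^{-1}$ is analytic and invertible there.*

*(ii) There is a unique rational matrix $D=D[v]$, analytic in $\mathbb C^+$ and unitary on $\mathbb R$, with $D(\infty)=\mathbb I$, $\det D=B$ and $Dv/B$ analytic. The matrices $D^{\pm1}$ are bounded, uniformly in $v$, at any fixed positive distance from the points $\lambda_j,\bar\lambda_j$.*

*Proof.* (i) Complete $v$ to an invertible analytic matrix $(v,\tilde v)$. Then each $Y_i\,(v/B,\tilde v)$ is analytic and invertible.

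(ii) List the eigenvalues with multiplicity. Put $B_1=(\lambda-\lambda_1)/(\lambda-\bar\lambda_1)$, let $\Pi$ be the orthogonal projection onto $v(\lambda_1)$, and set

$$D_1=\mathbb I+(B_1-1)\Pi.$$

The vector $D_1v/B_1$ is analytic and nonvanishing, so the step can be repeated with it. The product of the resulting factors has the stated properties. If $D$ and $\tilde D$ are two solutions, then $D\tilde D^{-1}$ is entire by (i) and reflection, so it equals $\mathbb I$. ∎

## 4. Reduction to a model Riemann–Hilbert problem

The model is the pole-free problem with reflection coefficient $r^0$. Steps 1–3 solve it to all orders, and Step 4 compares it with $M$. Put

$$\varphi=\frac{y^2}{4t}+\nu^0(k)L,$$

$$\alpha(k)=\sqrt{\frac{\nu^0}2}\,\exp i\Big[\frac\pi4+\arg\Gamma(-i\nu^0)-\arg r^0+\nu^0\ln8+2\,\mathrm{f.p.}\!\int_{-\infty}^k\frac{\nu^0(s)}{k-s}\,ds\Big].\tag{4.1}$$

The finite part is defined by

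$$\mathrm{f.p.}\!\int_{-\infty}^k\frac{h(s)}{k-s}\,ds=\lim_{\epsilon\downarrow0}\Big(\int_{-\infty}^{k-\epsilon}\frac{h(s)}{k-s}\,ds+h(k)\ln\epsilon\Big).$$

Since $\arg\Gamma(-i\nu)=\pi/2+\arg\Gamma(1-i\nu)$, the function $\alpha$ is $\overline{r^0}$ times a smooth nonvanishing factor. Thus $\alpha\in\mathcal S$ and $\alpha(0)=0$.

We use the following case of the main theorem of [15], with time rescaled by a factor $2$.

> If a Schwartz solution of (2.6) has reflection coefficient $r^0$, no eigenvalues and no spectral singularities, then $\psi=t^{-1/2}\alpha(k)e^{i\varphi}+O(t^{-3/4})$ on each ray $k=\mathrm{const}$.

Let $\mathcal A$ be the class of smooth functions $w(k,t)$, defined for large $t$, such that for all $N$

$$w=\sum_{j<N}t^{-j}w_j(k,L)+O(t^{-N}L^{2N}).$$

Here $w_j$ is a polynomial in $L$ of degree at most $2j$ with Schwartz coefficients. The estimate is required in every Schwartz seminorm and after any number of applications of $t\partial_t$.

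Define $\mathcal B$ in the same way, with Schwartz functions replaced by functions whose derivative is Schwartz. Then $\mathcal B$ is stable under products and smooth functions, $\mathcal A\mathcal B\subset\mathcal A$, and $\int_{-\infty}^k$ maps $\mathcal A$ into $\mathcal B$.

A function is called *negligible* if it is $O(t^{-\infty})$ in every Schwartz seminorm. This property is the same in $y$ and in $k$, and it is unaffected by a factor $e^{i\varphi}$.

**Step 1. A formal solution.** We work with (2.2) rather than (2.6), because this avoids any division by $k$ in the recursion. Put

$$w_0=\frac{\alpha(k)}k\exp\Big(2i\int_{-\infty}^k\frac{\nu^0(s)}s\,ds\Big)\in\mathcal S,\qquad\text{so that}\quad\nu^0=2k^2|w_0|^2.\tag{4.2}$$

Substitute $m=t^{-1/2}e^{i\varphi}w$ and $n=(1-|w|^2/t)^{1/2}$ into (2.2). The equation for $n$ follows from that for $m$. With $\nabla=\partial_k+i(\nu^0)'L$ and $\mathcal D=-2ik-\nabla/(4t)$, the equation for $m$ reads

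$$t\partial_tw+i\nu^0w=\frac i{16t}\nabla^2w+it(n-1)\mathcal D^2w-\frac i{16t}\,w\,n_{kk}.\tag{4.3}$$

At order $t^0$ it holds by (4.2). At order $t^{-j}$, $j\ge1$, it is

$$(\partial_L-j-\mathcal N)w_j=F_j,\qquad\mathcal Nu=4ik^2w_0\operatorname{Re}(\bar w_0u).\tag{4.4}$$

The term $F_j$ depends only on $w_0,\dots,w_{j-1}$ and has degree at most $2j$ in $L$. The real-linear operator $\mathcal N$ satisfies $\mathcal N^2=0$. Hence (4.4) has the unique polynomial solution

$$w_j=-\sum_{l\ge0}j^{-l-1}\Big(1-\frac{l+1}j\,\mathcal N\Big)\partial_L^lF_j.\tag{4.5}$$

Borel's lemma gives $w\in\mathcal A$ with these coefficients. The corresponding matrix $S^{\rm ap}$ solves (2.2) up to a negligible error.

**Step 2. An exact solution.** Apply (2.4) to $S^{\rm ap}$. Since $dy=-4t\,dk$, we find that $\beta\in\mathcal B$, with leading term $-\int_{-\infty}^k\nu^0s^{-1}ds$. Therefore

$$\psi^{\rm ap}=t^{-1/2}e^{i\varphi}u,\qquad u\in\mathcal A,\qquad u_0=\alpha.$$

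The argument after (2.5) shows that $\psi^{\rm ap}$ solves (2.6) with a negligible residual $R$.

Let $\psi^T$ be the solution of (2.6) that equals $\psi^{\rm ap}$ at time $T$. Put

$$e=\psi^T-\psi^{\rm ap},\qquad\|e\|_s=\|e\|_{H^s}+\|k^se\|_{L^2}.$$

The commutator of $k^s$ with $i\partial_t+\partial_y^2$ carries a factor $t^{-1}$, and $\|\psi^{\rm ap}\|_{W^{s,\infty}}\le C_st^{-1/2}$. As long as $\|e\|_\infty\le t^{-1/2}$, the energy estimate therefore gives

$$\Big|\frac d{dt}\|e\|_s\Big|\le\frac{C_s}t\|e\|_s+C_s\|R\|_s.$$

Integrating backwards from $T$,

$$\|e(t)\|_s\le C_s\int_t^T(t'/t)^{C_s}\|R(t')\|_s\,dt'=O(t^{-\infty}),$$

uniformly in $T$. The case $s=1$ closes the bootstrap for $t\ge t_0$, with $t_0$ independent of $T$. By compactness, a subsequence converges as $T\to\infty$ to a Schwartz solution $\psi^0$ of (2.6), and $\psi^0-\psi^{\rm ap}$ is negligible. A superscript $0$ will denote the objects of Sections 2 and 3 attached to $\psi^0$.

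**Step 3. Its scattering data.** Let $\lambda$ range over a compact subset of $\mathbb C^+$. For large $t$, the equation

$$\rho(y)=-\int_y^\infty e^{2i\lambda(y'-y)}\big(\psi^0+\overline{\psi^0}\rho^2\big)\,dy'$$

is a contraction on a small ball of $L^\infty$. Its solution gives

$$\mu^0_{+,2}=(\rho,1)^T\exp\int_y^\infty\overline{\psi^0}\rho\,dy'.$$

For $\rho=t^{-1/2}e^{i\varphi}p$, the differentiated equation is

$$\Big(2i(\lambda-k)-\frac\nabla{4t}\Big)p=u+t^{-1}\bar up^2.$$

It is solved recursively by division by $2i(\lambda-k)$, starting from $p_0=\alpha/(2i(\lambda-k))$. The contraction bounds the error of each truncation by its residual. As $\|\psi^0\|_{L^1}=O(t^{1/2})$, the exponent in $\mu^0_{+,2}$ also has a complete expansion. Its leading term is $i\int_{-\infty}^k\nu^0(s)(s-\lambda)^{-1}ds$.

Let $y\to-\infty$. The coefficient $a$ of $\psi^0$ does not depend on $t$, so it equals its limit as $t\to\infty$, which is the function $a^0$ in (3.2). Thus $\psi^0$ has no eigenvalues and no spectral singularities, and its reflection coefficient has modulus $|r^0|$. Comparing $u_0=\alpha$ with the quoted theorem of [15] shows that this reflection coefficient is $r^0$.

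The column $\mu^0_{-,1}$ is treated in the same way, integrating from $-\infty$. Put

$$\delta(\lambda)=\exp\Big(-i\int_{-\infty}^k\frac{\nu^0(s)\,ds}{s-\lambda}\Big).$$

Then, uniformly in $k\in\mathbb R$,

$$P:=M^0\delta^{-\sigma_3}=\mathbb I+\sum_{1\le l<N}t^{-l/2}P_l+O(t^{-N/2}L^N),\qquad P_1=\frac{\mathcal R}{\lambda-k},\tag{4.6}$$

where

$$\mathcal R=\frac1{2i}\begin{pmatrix}0&\alpha e^{i\varphi}\\\bar\alpha e^{-i\varphi}&0\end{pmatrix}.$$

Each $P_l$ is analytic in $\lambda$. It is a polynomial in $e^{\pm i\varphi}$ and $L$, of degree at most $l$ in $L$, with bounded coefficients.

It remains to pass to $\lambda=0$. The identity

$$\big((g^{\rm ap})^{-1}g^0\big)_y=(g^{\rm ap})^{-1}(U^0-U^{\rm ap})g^0$$

gives $g^0-g^{\rm ap}=O(t^{-\infty})$. Since $S_y=2g^{-1}\sigma_3Ug$, the $y$-derivative of $S^0-S^{\rm ap}$ is negligible. This difference vanishes at both ends of the line, because $r^0(0)=0$. It is therefore negligible, and so are its time derivatives by (2.2). We have proved the following.

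**Lemma 4.1.** *Let $r^0\in\mathcal S$ with $r^0(0)=0$. There is a Schwartz solution of (2.6) with scattering data $(a^0,r^0)$ for which (4.6) holds and*

$$m^0=t^{-1/2}e^{i\varphi}w,\qquad w\in\mathcal A,\qquad X^0-y\in\mathcal B.$$

*The leading terms of $w$ and $X^0-y$ are $w_0$ and $\int_{-\infty}^k\nu^0s^{-2}ds$. By (2.4), $g^0\delta(0)^{-\sigma_3}$ has an expansion of the form (4.6) with first coefficient $-\mathcal R/k$.*

**Step 4. Comparison with the model.** Call a smooth function on $\overline{\mathbb C^+}$ *flat* if it vanishes to infinite order on $\mathbb R$. We use two elementary facts.

- Every smooth function on $\mathbb R$ has an extension with flat $\bar\partial$-derivative. For a Schwartz function the extension can be supported in $\operatorname{Im}\lambda\le1$, with $\bar\partial$-derivative $O((\operatorname{Im}\lambda)^N\langle\lambda\rangle^{-N})$ for all $N$.
- A function that vanishes on $\mathbb R$ and has flat $\bar\partial$-derivative is flat.

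We first extend $r$ so as to cancel all singularities of $M$. At $(y,t)=(0,0)$, let $\mathbf u$ be an extension of $\mu_{+,1}$ as above. Choose a smooth vector $\mathbf e$ with $\det(\mathbf e,\mu_{+,2})=1$, and put

$$\tilde\mu=\mathbf u+\big(1-\det(\mathbf u,\mu_{+,2})\big)\mathbf e.$$

The correction is flat, and $\det(\tilde\mu,\mu_{+,2})=1$. Hence

$$\mu_{-,1}/a-\tilde r\mu_{+,2}=\tilde\mu$$

defines an extension $\tilde r$ of $r$ off the zeros of $a$. Since $(\bar\partial\tilde r)\mu_{+,2}=-\bar\partial\tilde\mu$, the function $\bar\partial\tilde r$ is smooth and flat, even at those zeros. Outside a large disc we glue $\tilde r$ to an extension of the Schwartz tail of $r$; the two differ by a flat function on the overlap.

The fundamental matrix of (2.7) is entire in $\lambda$. Therefore, for every $(y,t)$,

$$\mu_{-,1}/a-\tilde re^{2i\theta}\mu_{+,2}\ \text{ is smooth on }\overline{\mathbb C^+}\text{ and equals }\mu_{+,1}\text{ on }\mathbb R.\tag{4.7}$$

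In the same way we extend $\ell=\bar b/a$ to $\tilde\ell$, so that $\mu_{+,2}/a-\tilde\ell e^{-2i\theta}\mu_{-,1}$ is smooth and equals $\mu_{-,2}$ on $\mathbb R$. Let $\tilde r^0$ and $\tilde\ell^0$ extend the Schwartz functions $r^0$ and $\ell^0=\overline{b^0}/a^0$. By (3.3) and (3.4), on $\mathcal I'$ we have $b^0=bf_</f_>$, and hence $\ell^0=\ell Bf_>^2$.

Take a cutoff $\chi_>(\operatorname{Re}\lambda)$ that vanishes near $(-\infty,\sup\mathcal I]$ and equals $1$ near $[\sup\mathcal I',\infty)$. Define $\chi_<$ symmetrically. At an infinite end of $\mathcal I$ the cutoff is taken to be zero. Put

$$\Delta_>=\chi_>\,(\tilde rBf_<^2-\tilde r^0),\qquad\Delta_<=\chi_<\,(a^0)^2(\tilde\ell Bf_>^2-\tilde\ell^0).$$

The differences in parentheses are flat where the cutoffs vary. Thus, for all $N$,

$$|\bar\partial\Delta_>|+|\bar\partial\Delta_<|\le C_N(\operatorname{Im}\lambda)^N\langle\lambda\rangle^{-N}.$$

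Now define, in $\mathbb C^+$,

$$\mathcal T=\begin{pmatrix}1&-\Delta_<e^{-2i\theta}\\-\Delta_>e^{2i\theta}&1\end{pmatrix},\qquad D=D[M^0\mathbf c],\qquad E=MH\mathcal T(DM^0)^{-1}.\tag{4.8}$$

At each point $\mathcal T$ is triangular, and $\det E=1$.

The matrix $E$ is smooth. At the central eigenvalues this is Lemma 3.1(i) with $v=\mathbf c$. To the right of $\mathcal I$ it follows from (4.7). To the left it follows from the analogue of (4.7) and the formula

$$MH=\Big(\frac{\mu_{-,1}}{a^0f_>},\ \frac{a^0Bf_>\mu_{+,2}}a\Big).$$

The same formulas show that $E\to\mathbb I$ at infinity. On the real line, (2.8) gives

$$E=\begin{cases}\mu_+H(\mu_+^0)^{-1}D^{-1},&\lambda\ge\inf\mathcal I',\\[2pt] \mu_-\operatorname{diag}(1/f_>,Bf_>)(\mu_-^0)^{-1}D^{-1},&\lambda\le\sup\mathcal I'.\end{cases}$$

So $E\in SU(2)$ on $\mathbb R$, and the reflection in (3.1) extends it continuously to $\mathbb C$.

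In $\mathbb C^+$ we have

$$\bar\partial E=E\Omega,\qquad\Omega=DM^0(\bar\partial\mathcal T)(DM^0)^{-1}.$$

On the supports of the cutoffs, $(DM^0)^{\pm1}$ is bounded uniformly in $(y,t)$. Moreover $\operatorname{Im}\theta=4t(\operatorname{Re}\lambda-k)\operatorname{Im}\lambda$. For $k\in\mathcal I$, each exponential in $\mathcal T$ is thus bounded on its support by $e^{-\epsilon t\operatorname{Im}\lambda}$, with a fixed $\epsilon>0$. Therefore

$$|\Omega|\le C_Nt^{-N}|\operatorname{Im}\lambda|^N\langle\lambda\rangle^{-N}.$$

The Cauchy–Pompeiu formula

$$E(\lambda)=\mathbb I+\frac1\pi\iint\frac{E(s)\Omega(s)}{\lambda-s}\,dA(s)$$

gives $\|E-\mathbb I\|_\infty\le C_Nt^{-N}\|E\|_\infty$. As $\|E\|_\infty$ is finite, $E=\mathbb I+O(t^{-\infty})$. Differentiating the formula gives $E'(0)=O(t^{-\infty})$.

Finally, insert $MH\mathcal T=EDM^0$ into (2.11). All triangular factors equal $\mathbb I$ at $\lambda=0$ and have off-diagonal derivatives, so they do not contribute. This proves the next lemma.

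**Lemma 4.2.** *Uniformly for $k\in\mathcal I$,*

$$g=D(0)g^0H(0)^{-1}+O(t^{-\infty}),$$

$$X=X^0-i(\ln Bf_<)'(0)+i\big[(g^0)^{-1}D(0)^{-1}D'(0)g^0\big]_{11}+O(t^{-\infty}).$$

*If $\Lambda=\varnothing$ and $\mathcal I=\mathbb R$, then $E=\mathbb I$, and the solution coincides with the model.*

## 5. Long time asymptotics

### 5.1. Between the solitons

Let $\mathcal I\cap\Lambda=\varnothing$, so that $B=1$ and $D=\mathbb I$. Put $\kappa=-x/(4t)$. Since $X-y$ is bounded, $k=\kappa+O(t^{-1})$. Lemma 4.2, applied on a slightly larger interval, gives

$$m=f_<(0)^2m^0+O(t^{-\infty}),\qquad X=X^0-i(\ln f_<)'(0)+O(t^{-\infty}).$$

All derivatives of $S$ and $S^0$ are bounded, so by interpolation these estimates may be differentiated in $y$. In particular $n\to1$ in the sector, and $q=m/n$ is a smooth function of $x$ there. Up to $O(t^{-\infty})$, with all $x$-derivatives, it equals the exact solution of (1.1) defined by the right-hand sides.

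For that solution, $x=y+h$ with $h\in\mathcal B$ and

$$h_0(k)=\int_{-\infty}^k\frac{\nu^0(s)}{s^2}\,ds-i(\ln f_<)'(0).$$

Inverting $\kappa=k-h/(4t)$ gives $k=\kappa+\tilde h(\kappa,t)/(4t)$, where $\tilde h\in\mathcal B$ has the same leading term. Then

$$\varphi=\frac{x^2}{4t}+\nu^0(\kappa)L+2\kappa\tilde h+\frac{\tilde h^2}{4t}+\big(\nu^0(k)-\nu^0(\kappa)\big)L.$$

By Taylor's formula, the solution has the form $t^{-1/2}e^{ix^2/4t+i\nu^0(\kappa)L}A(\kappa,t)$, with $A\in\mathcal A$ and $A_0=f_<(0)^2w_0e^{2i\kappa h_0}$.

We insert (3.3), (3.4), (4.1) and (4.2), and use the identity

$$\frac1{\kappa-s}+\frac1s+\frac\kappa{s^2}=\frac{\kappa^2}{s^2(\kappa-s)}.$$

On $\mathcal I$ this gives

$$A_0(\kappa)=\frac1\kappa\sqrt{\frac{\nu(\kappa)}2}\;e^{i\Theta(\kappa)}\prod_{\operatorname{Re}\lambda_j<\kappa}\Big[\frac{\lambda_j(\kappa-\bar\lambda_j)}{\bar\lambda_j(\kappa-\lambda_j)}\,e^{2i\kappa\operatorname{Im}\lambda_j/|\lambda_j|^2}\Big]^{2d_j},\tag{5.1}$$

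$$\Theta=\frac\pi4+\arg\Gamma(-i\nu)-\arg r+\nu\ln8+2\,\mathrm{f.p.}\!\int_{-\infty}^\kappa\frac{\kappa^2\,d\tau(s)}{s^2(\kappa-s)}.$$

The function $A_0$ is smooth at $\kappa=0$ and at the zeros of $r$.

Define $\nabla,\mathcal D,\mathcal N$ as in Step 1, with $(\kappa,\nu,A_0)$ in place of $(k,\nu^0,w_0)$. Substitution into (1.1) gives, on $\mathcal I$,

$$t\partial_tA+i\nu A=\frac i{16t}\nabla^2A+it\,\mathcal D^2\Big[\Big((1+|A|^2/t)^{-1/2}-1\Big)A\Big].\tag{5.2}$$

At order $t^{-j}$ this again has the form (4.4), so (4.5) determines every $A_j$ from $A_0$. For example, $A_1$ corresponds to

$$F_1=\frac i{16}\nabla^2A_0+\frac12\Big(\kappa\nabla+\frac12\Big)\big(|A_0|^2A_0\big)-\frac{3i}2\kappa^2|A_0|^4A_0.$$

The terms of top degree in $L$ form a series $G$ in $\zeta=L^2/t$. By (5.2), it satisfies

$$-\zeta G_\zeta+i\nu G=-\frac{i\zeta}{16}(\nu')^2G+2i\kappa^2|G|^2G,\qquad G(0)=A_0.$$

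The unique formal solution is $G=A_0e^{i\zeta(\nu')^2/16}$. We have obtained the main result.

**Theorem 5.1.** *Let $q_0\in\mathcal S(\mathbb R)$ be arbitrary, and let $\mathcal I$ be a closed interval disjoint from $\Lambda$. For all $N\ge1$, uniformly for $\kappa=-x/(4t)\in\mathcal I$ as $t\to\infty$,*

$$q(x,t)=t^{-1/2}e^{ix^2/4t+i\nu(\kappa)\ln t}\sum_{j=0}^{N-1}t^{-j}A_j(\kappa,\ln t)+O\big(t^{-N-1/2}\ln^{2N}t\big).\tag{5.3}$$

*The coefficient $A_0$ is given by (5.1), and the others by (5.2) and (4.5). Each $A_j$ is a polynomial in $\ln t$ of degree at most $2j$, and its coefficient of $\ln^{2j}t$ is*

$$\frac1{j!}\Big(\frac{i\,\nu'(\kappa)^2}{16}\Big)^jA_0(\kappa).$$

*Hence every remainder in (5.3) is sharp unless $\nu'A_0\equiv0$ on $\mathcal I$. The expansion may be differentiated in $x$ any number of times, with the same bound on the remainder.*

*If $\Lambda=\varnothing$, then (5.3) holds on the whole line, the amplitude expansion holds in the Schwartz topology in $\kappa$, and the remainders are sharp for every $q_0\not\equiv0$.*

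**Corollary 5.2.** *A Schwartz solution on a half-line $t\ge t_0$ satisfies $\|q(t)\|_\infty=O(t^{-1/2})$ if and only if $\Lambda=\varnothing$. For each $A_*\in\mathcal S$ there is exactly one Schwartz solution, defined for large $t$, such that*

$$t^{1/2}e^{-ix^2/4t-2i\kappa^2|A_*(\kappa)|^2\ln t}\,q(x,t)-A_*(\kappa)\to0\quad\text{uniformly in }x.$$

*Proof.* If $\Lambda=\varnothing$, the decay follows from Theorem 5.1.

Conversely, assume the decay. As $S_{yy}$ is bounded, interpolation gives $\|\psi(t)\|_\infty\to0$. The spectral problem in (2.7) is a perturbation of norm $\|\psi(t)\|_\infty$ of the self-adjoint operator $i\sigma_3\partial_y$, so there are no eigenvalues. Off $\Lambda$, Theorem 5.1 gives $\nu=2\kappa^2|A_0|^2\le C\kappa^2$. Thus $|a|=e^{-\pi\nu}\ge e^{-\pi C\kappa^2}$ on a dense set, and $a$ has no real zeros.

When $\Lambda=\varnothing$, formula (5.1) is a bijection from $\{r\in\mathcal S:r(0)=0\}$ onto $\mathcal S$. Indeed, $|A_0|$ determines $\nu$, and then $\bar r$ is $\kappa A_0$ times a known smooth nonvanishing factor with polynomially bounded derivatives. Existence now follows from Lemma 4.1, and uniqueness from the last assertion of Lemma 4.2. ∎

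### 5.2. Through the solitons

Now let $\mathcal I$ be any closed interval on which $a\neq0$. Put

$$D_s=D[\delta^{\sigma_3}\mathbf c],\qquad g_s=D_s(0)\,\delta(0)^{\sigma_3}H(0)^{-1}.$$

The matrix $D_s$ is the explicit multi-soliton dressing, with norming constants modulated by $\delta^{-2}$.

Draw small fixed discs around the central eigenvalues and their conjugates. Extend $P$ to the lower discs by the reflection in (3.1). Set $Z=DD_s^{-1}$ outside the discs and $Z=DPD_s^{-1}$ inside the upper ones, and reflect to the lower ones.

Since $M^0\mathbf c=P\delta^{\sigma_3}\mathbf c$, Lemma 3.1(i) shows that $Z$ is analytic inside the discs. It tends to $\mathbb I$ at infinity, and on the circles

$$Z_{\rm in}=Z_{\rm out}(\mathbb I+W),\qquad W=D_s(P-\mathbb I)D_s^{-1}.$$

By Lemma 3.1(ii) and (4.6), $W=O(t^{-1/2})$ uniformly, whatever the multiplicities. Hence $Z$ is given by its convergent Neumann series of iterated Cauchy integrals. Inserting (4.6), we obtain a complete expansion of $Z$ and $Z'$ at $\lambda=0$. Each coefficient is a finite sum of residues.

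With $K(\lambda)=D_s(\lambda)\mathcal RD_s(\lambda)^{-1}$, the first coefficient outside the discs is

$$Z_1(\lambda)=\frac1{2\pi i}\oint\frac{K(s)\,ds}{(s-k)(s-\lambda)}=\frac{K(k)-K(\lambda)}{\lambda-k}.$$

We substitute $D=ZD_s$ and Lemma 4.1 into Lemma 4.2. At order $t^{-1/2}$, the terms containing $K(0)$ and $K'(0)$ either cancel against the first coefficient $-\mathcal R/k$ of $g^0\delta(0)^{-\sigma_3}$ or have zero diagonal. In particular,

$$g=\big(\mathbb I-t^{-1/2}K(k)/k\big)g_s+O(t^{-1}L^2).$$

This proves the following theorem.

**Theorem 5.3.** *Let $q_0\in\mathcal S(\mathbb R)$, and let $a\ne0$ on the closed interval $\mathcal I$. For every $N\ge1$, uniformly for $k=-y/(4t)\in\mathcal I$,*

$$(S,X)=\sum_{l=0}^{N-1}t^{-l/2}(S_l,X_l)+O\big(t^{-N/2}\ln^Nt\big).\tag{5.4}$$

*For $l\geq1$, the terms $S_l,X_l$ are polynomials in $e^{\pm i\varphi}$ and $\ln t$, of degree at most $l$ in $\ln t$. Their coefficients are bounded and are computed by finitely many residues as above. With $\mathcal K=g_s^{-1}K(k)g_s$, the first terms are*

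$$S_0=g_s^{-1}\sigma_3g_s,\qquad X_0=y+\int_{-\infty}^k\frac{\nu^0(s)}{s^2}\,ds-i(\ln Bf_<)'(0)+i(D_s^{-1}D_s')_{11}(0),$$

$$S_1=\frac{[\mathcal K,S_0]}k,\qquad X_1=-\frac{i\mathcal K_{11}}{k^2},$$

*with removable singularities at $k=0$. If $a$ has no real zeros, one may take $\mathcal I=\mathbb R$.*

Where $n\ge c>0$, the derivative $q_x$ is bounded. There (2.3) and (5.4) determine $q$ with the same error.

### 5.3. Eigenvalues at the threshold

**Theorem 5.4.** *Let $\lambda_1=\xi+i\eta$ be a simple eigenvalue, and suppose that no other zero of $a$ in $\overline{\mathbb C^+}$ has real part $\xi$.*

*(i) If $\eta>|\xi|$, or if $\eta=|\xi|$ and $r(\xi)\neq0$, then $T^*<\infty$.*

*(ii) If $\eta=|\xi|$ and $T^*=\infty$, then $\limsup_{t\to\infty}t^{-N}\|q(t)\|_\infty=\infty$ for every $N$.*

*(iii) Case (ii) occurs. There is a global Schwartz solution with $\|q(t)\|_\infty\sim Ce^{8\sqrt2\,t}$ for some $C>0$.*

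*In particular, suppose that $a$ has no real zeros and that its zeros are simple with distinct real parts. Then a global solution is bounded if and only if $\operatorname{Im}\lambda_j<|\operatorname{Re}\lambda_j|$ for all $j$. Otherwise it grows as in (ii).*

*Proof.* Take $\mathcal I$ to be a small interval around $\xi$, so that $D$ has one factor. Put

$$\vartheta=\arg\lambda_1,\qquad v=(g^0)^{-1}(M^0\mathbf c)(\lambda_1),\qquad\Sigma=\frac{2vv^*}{|v|^2}-\mathbb I.$$

Then $(g^0)^{-1}D(0)g^0=e^{i\vartheta}(\cos\vartheta+i\Sigma\sin\vartheta)$. Using $\Sigma S^0\Sigma=\operatorname{tr}(\Sigma S^0)\Sigma-S^0$ in Lemma 4.2, we get

$$n=n^0\cos2\vartheta+\sin^2\vartheta\;\Sigma_{11}\operatorname{tr}(\Sigma S^0)-\sin2\vartheta\,\operatorname{Re}(m^0\overline{\Sigma_{12}})+O(t^{-\infty}).\tag{5.5}$$

In particular,

$$n=\cos2\vartheta+2\Sigma_{11}^2\sin^2\vartheta+O(t^{-1/2}).\tag{5.6}$$

Let $z=y+4\xi t$. For bounded $z$, (4.6) gives a constant $C_1\ne0$ such that

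$$\frac{v_2}{v_1}=C_1e^{2i\lambda_1z-4i|\lambda_1|^2t}\big(1+O(t^{-1/2})\big).$$

The equation $v_y=-i\lambda_1(S^0-\mathbb I)v$ gives $\partial_y\ln(v_2/v_1)=2i\lambda_1+O(t^{-1/2})$. Hence $\Sigma_{11}=0$ on a bounded continuous curve $z=z_*(t)$, and $|\Sigma_{12}|=1$ there.

If $\eta>|\xi|$, then $\cos2\vartheta<0$. By (5.6), $n<0$ on this curve for large $t$, so $T^*<\infty$.

If $\eta=|\xi|$, then $\cos2\vartheta=0$, and on the curve

$$n=\mp t^{-1/2}\operatorname{Re}\Big[e^{i\omega(t)}\,w\Big(\xi-\frac{z_*(t)}{4t},\,t\Big)\Big]+O(t^{-\infty}).\tag{5.7}$$

Here $\omega=\varphi-\arg\Sigma_{12}=-4\eta^2t+O(L)$ is continuous. If $r(\xi)\ne0$, the factor $w$ tends to $w_0(\xi)\ne0$, so $n$ takes negative values. This proves (i).

For (ii), suppose that $n\ge t^{-N}$ for all large $t$. By Lemma 4.1 and Taylor's formula, for bounded $z$,

$$w\Big(\xi-\frac z{4t},\,t\Big)=Q(z,t^{-1},L)+O(t^{-N-1})$$

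with a polynomial $Q$. By (5.7), $\operatorname{Re}(e^{i\omega}Q)$ is nonzero and has a fixed sign along the curve. Thus $Q\neq0$ there, and its continuous argument is unbounded.

Take a cylindrical algebraic decomposition [27] adapted to $\operatorname{Re}Q$ and $\operatorname{Im}Q$, with $z$ as the last variable. Every real polynomial in $(t^{-1},\ln t)$ has constant sign for large $t$. So this point eventually stays in one cell of the base.

For large $t$, the $(z,t)$ half-plane is therefore cut into bands by finitely many disjoint continuous graphs. The signs of $\operatorname{Re}Q$ and $\operatorname{Im}Q$ are constant on each band and each graph.

The curve $z_*(t)$ cannot meet a graph on which $Q=0$. It therefore stays in a simply connected union of consecutive bands and graphs on which $Q\neq0$. A continuous branch of $\arg Q$ exists on this union. It is bounded, because on each of the finitely many connected pieces $Q$ stays in one quadrant. This contradiction proves (ii), since $\|q\|_\infty^2=(\min n)^{-2}-1$.

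For the final assertion, cover $\mathbb R$ by finitely many closed intervals, each containing at most one $\operatorname{Re}\lambda_j$. If all $\cos(2\arg\lambda_j)$ are positive, (5.6) and Theorem 5.1 bound $n$ from below for large $t$. The other cases are (i) and (ii).

For (iii), take $\lambda_1=1+i$ and $\lambda_2=2+i\sqrt2$. Let $D$ be the dressing of the vectors $(1,-c_je^{2i\theta})^T$, with constants $c_j\neq0$. Then $S=D(0)^{-1}\sigma_3D(0)$ is the two-soliton solution of (2.2), and $S-\sigma_3\in\mathcal S$ [24, 25].

If we dress with $\lambda_2$ first, (5.5) holds exactly, with $S^0$ the one-soliton for $\lambda_2$. Put $z=y+4t$ and $\varepsilon=e^{-8\sqrt2\,t}$. The eigenvalues have been chosen so that

$$e^{2i\theta(\lambda_1)}=e^{-8it}e^{2i\lambda_1z},\qquad e^{2i\theta(\lambda_2)}=e^{-8it}\,\varepsilon\,e^{2i\lambda_2z}.$$

The common factor $e^{-8it}$ conjugates $D$ by a diagonal unitary matrix, which does not change $n$. We drop it. Then $n=\mathsf n(z,\varepsilon)$ is smooth up to $\varepsilon=0$, and

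$$\mathsf n(z,0)=\tanh^2\big(2(z-z_0)\big),$$

where $z_0$ does not depend on $c_2$.

At $(z_0,0)$ both $\Sigma_{11}$ and $\operatorname{tr}(\Sigma S^0)$ vanish. Also $\partial_\varepsilon m^0$ is a nonzero multiple of $\bar c_2$, because $\lambda_2/\bar\lambda_2\ne1$. So (5.5) gives

$$\gamma:=\partial_\varepsilon\mathsf n(z_0,0)=\operatorname{Re}(C_2\bar c_2),\qquad C_2\ne0.$$

Choose $\arg c_2$ so that $\gamma>0$. The minimum of $n$ near $z_0$ is then $\gamma\varepsilon+O(\varepsilon^2)$.

It remains to bound $n$ elsewhere.

- For $z\ge-2t$ we have $|e^{2i\theta(\lambda_2)}|\le e^{-4\sqrt2\,t}$. Hence $n=\tanh^2(2(z-z_0))+o(1)$ uniformly.
- For $z\le-2t$ we have $|e^{2i\theta(\lambda_1)}|\ge e^{4t}$. We dress with $\lambda_1$ first, as the uniqueness in Lemma 3.1 permits. Its factor is diagonal up to $o(1)$, and (5.5) gives $n\ge\cos(2\arg\lambda_2)-o(1)=\frac13-o(1)$.

Thus $n>0$ on the whole line for large $t$, and $\|q(t)\|_\infty\sim\gamma^{-1}e^{8\sqrt2\,t}$. A translation in time completes the proof. ∎

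## 6. Conclusions and discussions

For every Schwartz datum, the WKI solution has a complete long-time expansion on each ray that does not correspond to a real zero of $a$. In the setting of [16], the expansion is uniform on the whole line, and the exact size of the error after the leading term is $t^{-3/2}\ln^2t$. For Schwartz data, Theorem 5.3 extends the soliton resolution of [17] to all orders and removes its assumptions on the number and multiplicity of the eigenvalues. The exclusion of polynomial growth in Theorem 5.4 uses the expansion to arbitrary order.

Three questions are not settled here. We say nothing on the rays of spectral singularities. We give no sufficient condition for $T^*=\infty$ in terms of $q_0$, since the solution may break before the asymptotic regime begins. We also do not know whether every unbounded global solution grows at least exponentially.
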